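# Singular contours of Faddeev eigenfunctions in two dimensions can have any shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinevich and R. G. Novikov computed the Faddeev eigenfunctions of a point potential in the plane and found poles along circles in the spectral parameter. We determine which systems of contours can occur. At zero energy, every centrally symmetric finite system of disjoint smooth closed curves is a $C^\infty$ limit of complete singular sets of multipoint potentials, and also of smooth compactly supported potentials. At every real energy the same holds up to a dilation. Thus central symmetry is the only topological restriction on singular contours. We also derive the point-potential formulas as limits of local potentials, with control of the whole singular set. Finally, we characterize the negative energies at which a multipoint potential has singularities, and show that the analogous criterion fails at zero energy.

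## 1. Introduction

### 1.1. Setting

Consider $-\Delta\psi+v\psi=E\psi$ in $\mathbb R^2$, with $v$ and $E$ real. The Faddeev eigenfunctions $\psi=e^{ikx}(1+o(1))$, where $k\in\mathbb C^2$ and $k^2=E$, are built from the Green function
$$G(x,k)=-\frac{e^{ikx}}{(2\pi)^2}\int_{\mathbb R^2}\frac{e^{i\xi x}\,d\xi}{\xi^2+2k\xi}.$$

Put $z=x_1+ix_2$ and $\zeta=i(k_1-ik_2)/2$. The involution $k\mapsto-\bar k$ conjugates $\psi$, so it suffices to consider the half of the energy surface where $|k_1-ik_2|\ge|k_1+ik_2|$. As usual, $k=0$ is excluded. This half is parametrized by
$$D_E=\{\zeta\neq0:\ |\zeta|\ge\tfrac12\sqrt{|E|}\},$$
and on it
$$e^{ikx}=e_\zeta(z):=\exp\Big(\zeta z-\frac{E\bar z}{4\zeta}\Big),\qquad |\operatorname{Re}k|+|\operatorname{Im}k|=2|\zeta| .$$
For $E>0$ the boundary circle consists of real $k$, and there we take limits from the interior. We write $\mathcal G(z,\zeta)=2\pi G(x,k)$, and $\gamma$ is Euler's constant.

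**Smooth potentials.** For $v\in C_c^\infty$, the function $\psi$ solves the Fredholm equation
$$\psi=e_\zeta+G*(v\psi).\tag{1}$$
The *singular set* $\mathcal E_E(v)$, also called the exceptional set, consists of the $\zeta\in D_E$ at which (1) is not uniquely solvable. The scattering data are
$$a=\frac1{4\pi^2}\int e_\zeta(-z)\,v\psi\,dx,\qquad b=\frac1{4\pi^2}\int\overline{e_\zeta(-z)}\,v\psi\,dx .$$

**Multipoint potentials.** A multipoint potential $V$ is given by distinct points $z_1,\dots,z_n$, $n\ge1$, and lengths $\ell_j>0$. It imposes the conditions $\psi=-c_j\log(|z-z_j|/\ell_j)+o(1)$ as $z\to z_j$. In terms of the coupling constants of [6, 7], $\ell_j=2\exp(-\gamma-2\pi/\alpha_j)$, where we allow $1/\alpha_j=0$.

Define the matrix $A=A(\zeta,E)$ and the vectors $e_\pm$ by
$$A_{jj}=\gamma+\log(|\zeta|\ell_j),\qquad A_{ij}=\mathcal G(z_i-z_j,\zeta)\ \ (i\ne j),\qquad e_\pm=(e_\zeta(\pm z_j))_j .$$
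In this notation the formulas of [7, Theorem 3.1 and (4.9)–(4.13)] read
$$c=A^{-1}e_+,\qquad \psi=e_\zeta-\sum_jc_j\,\mathcal G(\cdot-z_j,\zeta),\qquad a=-\frac{e_-^Tc}{2\pi},\qquad b=-\frac{\bar e_-^{\,T}c}{2\pi}.\tag{2}$$
The singular set is $\mathcal E_E(V)=\{\zeta\in D_E:\det A=0\}$.

Since $G(-x,k)=G(x,-k)$, transposition shows that in both cases the singular set is invariant under $\zeta\mapsto-\zeta$.

### 1.2. Known results

The problem of describing the geometry of the singular set goes back to Grinevich and S. P. Novikov [5]. They expected the most natural configuration to be a *nest* of curves surrounding the boundary circle; see the account in [7, §3]. The best results known to us are the following.

- Grinevich and R. G. Novikov [6] obtained (2) for $n=1$, as a limit of nonlocal rank-one potentials. Here the singular set is a circle if $E_1\le E\le|E_1|$, where $E_1$ is the bound state energy. Otherwise it is empty.
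- In [7] they extended the formulas to all $n$. Their numerical pictures for $n=2$ show configurations that are not nests.
- Music, Perry and Siltanen [11] found one singular circle at $E=0$ for small negative radial perturbations of conductivity-type potentials. Lakshtanov and Vainberg [10] removed the radial symmetry and obtained one nearly circular curve.
- For regular potentials and $E<0$, nonsingular data force $E$ to lie below the ground state [5]. At $E=0$, Taimanov and Tsarev [13] found rational potentials that have negative eigenvalues although their Faddeev eigenfunctions are regular for $k\ne0$.

Inverse scattering in the presence of singularities was developed in [9], without describing the singular set. We know of no earlier result determining which configurations of contours occur.

### 1.3. New results

A *curve system* is a nonempty finite union of disjoint smooth Jordan curves in $\mathbb C\setminus\{0\}$. Curve systems carry the $C^\infty$ topology: $\Gamma'$ is close to $\Gamma$ if it is the normal graph over $\Gamma$ of a $C^\infty$-small function.

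We call a singular set *simple* if it is a curve system in the interior of $D_E$ along which $\psi,a,b$ have poles of exactly first order. That is, for a smooth real defining function $d$ of the curves, $d\psi$, $da$ and $db$ are smooth in $\zeta$, and on the curves $da\neq0$, $db\ne0$ and $d\psi(\cdot,\zeta)\not\equiv0$.

**Theorem 1.** *Let $\Gamma=-\Gamma$ be a curve system and $\mathcal U$ a neighbourhood of $\Gamma$. There are a multipoint potential $V$ and $E_0>0$ such that, for every $|E|\le E_0$, the entire singular set $\mathcal E_E(V)$ is simple and belongs to $\mathcal U$. For each such $E$ there is also $v\in C_c^\infty(\mathbb R^2)$, $v\le0$, such that $\mathcal E_E(v)$ is simple and belongs to $\mathcal U$.*

**Corollary.** *Fix any $E\in\mathbb R$, and let $\Gamma,\mathcal U$ be as above. For all large $t$ there are a multipoint potential and a $C_c^\infty$ potential whose singular sets at energy $E$ are simple and have the form $t\Gamma'$ with $\Gamma'\in\mathcal U$. Hence a curve system is isotopic in $\mathbb C\setminus\{0\}$ to a simple singular set at energy $E$ if and only if it is isotopic to a centrally symmetric system.*

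This settles the topological form of the problem in [5, 7] for simple singular sets, at every real energy. Any number of contours may surround the origin, together with arbitrarily nested symmetric pairs of ovals that do not surround it. For $E\ne0$ we do not claim that the dilation can be omitted.

The next theorem strengthens the limit theorems of [6, 7] for the Faddeev functions in the plane. The approximating potentials are local and smooth, there is a rate, and the singular set is controlled on the whole energy surface.

Fix a radial $\varphi\in C_c^\infty(\{|y|<1\})$ with $\varphi\ge0$ and $\int\varphi=1$. For small $\rho>0$ put
$$v_\rho(z)=-\sum_j\frac{2\pi}{\Lambda_j\rho^2}\,\varphi\Big(\frac{z-z_j}\rho\Big),\qquad \Lambda_j=\log\frac{\ell_j}\rho-\iint\log|y-y'|\,\varphi(y)\varphi(y')\,dy\,dy'.\tag{3}$$
This logarithmic scaling is the one familiar from resolvent approximation of point interactions [1, Ch. I.5].

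Call $V$ *nondegenerate at $E$* if the zeros of $\det A$ form a curve system in the interior of $D_E$ on which $\nabla\det A\ne0$. When $E=0$, we also require $A^{-1}$ to be bounded near $\zeta=0$.

**Theorem 2.** *Let $V$ be a multipoint potential and $E\in\mathbb R$.*

1. *If $K\subset D_E\setminus\mathcal E_E(V)$ is compact, then $K\cap\mathcal E_E(v_\rho)=\emptyset$ for small $\rho$. The functions $\psi,a,b$ of $v_\rho$ differ from (2) by $O(1/|\log\rho|)$, uniformly for $\zeta\in K$ and locally uniformly for $z\notin\{z_j\}$.*
2. *If $V$ is nondegenerate at $E$, then $\mathcal E_E(v_\rho)$ is simple for small $\rho$ and tends to $\mathcal E_E(V)$ in the $C^\infty$ topology.*

The last theorem extends the threshold $E_1$ of [6] to any number of points.

**Theorem 3.**

1. *Let $E_1<0$ be the lowest eigenvalue of a multipoint potential $V$. For $E<0$, the set $\mathcal E_E(V)$ is empty if and only if $E<E_1$.*
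2. *This criterion fails at $E=0$. If $V$ consists of the vertices of an equilateral triangle, with all $\ell_j$ equal to the side length, then $\mathcal E_0(V)=\emptyset$. There is also $v\in C_c^\infty(\mathbb R^2)$ such that $-\Delta+v$ has a negative eigenvalue and $\mathcal E_0(v)=\emptyset$.*

The triangle is the building block for Theorem 1. It has no singularities of its own, and a small, slightly detuned copy of it scatters as a dipole (§3). For a suitable system of dipoles the singular set is a rational lemniscate, and these lemniscates approximate every symmetric curve system (§4). In §5 we pass from dipoles to triangles and exclude additional singularities at all scales of $\zeta$.

We repeatedly use the following consequence of the implicit function theorem.

**(S)** Let $d_n\to d$ in $C^\infty$ on a compact region, with $d_n,d$ real. Suppose the zeros of $d$ are interior and $\nabla d\neq0$ there. Then the same holds for $d_n$ for large $n$, and the zero sets converge in the $C^\infty$ topology.

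Throughout, $\mathbf 1$ is the vector of ones, $^T$ is transposition without conjugation, and $\omega=e^{2\pi i/3}$.

## 2. The Green function

Put $s=E/(4|\zeta|^2)\in[-1,1]$, so that $|e_\zeta(z)|=e^{(1-s)\operatorname{Re}\zeta z}$. The formulas below are of a known type (see [3, 8]). We include proofs because we need uniformity in $E$ and explicit constants.

**Lemma 1.** *We have $\mathcal G(z,\zeta)=f_s(\zeta z)$, where*
$$f_s(p)=\operatorname{Re}\int_{-\infty}^p\exp\Big(u-\frac{s|p|^2}u\Big)\frac{du}u\tag{4}$$
*along any path avoiding $0$. Write $f=f_0$. Then:*

**(a)** *$f_s(p)=J(s|p|^2)\log|p|+\Psi(p,s)$, where $J(\sigma)=\sum_{m\ge0}(-\sigma)^m/m!^2$, the function $\Psi$ is smooth on $\mathbb C\times\mathbb R$, and $\Psi(0,s)=\gamma$. Moreover,*
$$f(p)=\gamma+\log|p|+\operatorname{Re}F(p),\qquad F(p)=\sum_{m\ge1}\frac{p^m}{m\cdot m!}.$$

**(b)** *$|f_s(p)|\le3e^{(1-s)\operatorname{Re}p}/|p|$ if $|s|\le1/10$.*

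**(c)** *$e^{-\operatorname{Re}p}|f(p)|$ is at most $1/|p|$ if $\operatorname{Re}p\le0$, and at most $2/(|p|+|\operatorname{Im}p|)$ if $\operatorname{Re}p\ge0$.*

**(d)** *$\partial_\zeta\mathcal G(z,\zeta)=e_\zeta(z)/(2\zeta)$.*

*Proof.* The residue of the integrand of (4) at $0$ is the real number $J(s|p|^2)$. So (4) does not depend on the path, and it is real-analytic for $p\ne0$.

By rotation and scaling we may take $\zeta=1$, that is, $k=(-i(1-s),1+s)$. Put $\tau=\xi_2+1+s$ and $\mu=\sqrt{\tau^2-4s}$. For $x_1<0$ we integrate over $\xi_1$ by residues in the lower half-plane. There is a pole there exactly when $|\tau|>1+s$, and we obtain
$$\mathcal G=-\int_{1+s}^\infty\cos(\tau x_2)\,e^{\mu x_1}\frac{d\tau}\mu=-\operatorname{Re}\int_1^\infty e^{tz-s\bar z/t}\,\frac{dt}t .$$
Here $\tau=t+s/t$ and $\mu=t-s/t$. The substitution $u=tz$ gives (4) for $x_1<0$. Since $\mathcal G$ is real-analytic for $z\ne0$, (4) holds everywhere. The case $s=1$ follows by taking the limit.

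(a) Split the path at $-1$. The first part is entire in $\sigma=s|p|^2$. On the second part, integrate the series $\sum_{m,l\ge0}u^{m-l-1}(-\sigma)^l/(m!\,l!)$ term by term. The terms with $m=l$ give $J(\sigma)\log|p|$. The others sum to a smooth function, because $p^{m-l}\sigma^l=p^m(s\bar p)^l$. Its value at $p=0$ does not depend on $s$. For $s=0$ we have the classical expansion of the exponential integral.

(b) By symmetry assume $\operatorname{Im}p\ge0$. Integrate along $u=p+\tau e^{3\pi i/4}$, $\tau\ge0$. On this ray $|u|\ge|p|/\sqrt2$. The $\tau$-derivative of the real part of the exponent is therefore at most $-1/\sqrt2+2|s|<-1/2$. This gives the bound with constant $2\sqrt2$.

(c) If $\operatorname{Re}p\le0$, use the ray $u=p-\tau$. If $\arg p=\theta\in[0,\pi/2]$, use the ray of direction $\pi-\chi$, where $\chi=\pi/4-\theta/2$. On it $|u|\ge|p|\cos\chi$, and $\operatorname{Re}u$ decreases at rate $\cos\chi$. Finally, $2\cos^2\chi=1+\sin\theta$.

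(d) Differentiate (4), noting that $s|p|^2=E|z|^2/4$ does not depend on $\zeta$. ∎

Thus $A$ is real, and
$$\partial_\zeta A=\frac{e_+e_-^T}{2\zeta}.\tag{5}$$
The matrix $\hat A_{ij}=A_{ij}/|e_\zeta(z_i-z_j)|$ is similar to $A$. By (b),
$$\hat A=(\log|\zeta|)\,I+O(1)\qquad(\zeta\to\infty),\tag{6}$$
uniformly for bounded $E$.

**Lemma 2.** *If $V$ is nondegenerate at $E$, then $\mathcal E_E(V)$ is simple.*

*Proof.* Let $d=\det A$. By (2), the functions $d\psi$, $da$, $db$ are smooth in $\zeta$. By (5),
$$2\zeta\,\partial_\zeta d=e_-^T(\operatorname{adj}A)e_+ .$$
At a zero of $d$ this is nonzero. Hence $\operatorname{adj}A=uw^T$ with real vectors $u,w$, and $(e_-^Tu)(w^Te_+)\ne0$. Since $u$ is real, also $\bar e_-^{\,T}u\neq0$. So $da\neq0$ and $db\ne0$. Finally, $d\psi=-(w^Te_+)\sum_ju_j\mathcal G(\cdot-z_j,\zeta)$ has a logarithmic singularity, so it is not identically zero. ∎

## 3. The resonant triangle

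Let $T(\xi)$ be the matrix $A(\xi,0)$ for the points $1,\omega,\omega^2$, with all $\ell_j=\sqrt3$. Its entries, indexed by $i,j\in\mathbb Z/3$, are
$$T(\xi)_{ij}=L+\operatorname{Re}F\big(\xi(\omega^i-\omega^j)\big),\qquad L=\gamma+\log(\sqrt3\,|\xi|).\tag{7}$$

**Lemma 3.** *$\det T(\xi)>0$ for all $\xi\ne0$.*

*Proof.* Put $w=(1-\omega)\xi=re^{i\theta}$ and $w_j=\omega^jw$. Then $L=\gamma+\log r$ and
$$\det T=L^3-L\sum_jf(w_j)f(-w_j)+\prod_jf(w_j)+\prod_jf(-w_j).\tag{8}$$

**Case $r\ge2$.** Since $\sum w_j=0$, we may replace $f(p)$ by $e^{-\operatorname{Re}p}f(p)$ in (8). At most one of the three lines $\mathbb Rw_j$ makes an angle less than $\pi/6$ with the real axis. So by Lemma 1(c), the values at the two points $\pm w_j$ are bounded by $1/r$ at the left point and by $m_j/r$ at the right point, where $(m_j)$ is a permutation of $(2,\frac43,\frac43)$.

The sum in (8) is therefore at most $14/(3r^2)$ in absolute value. The set $\{j:\operatorname{Re}w_j>0\}$ is nonempty and proper. Hence the two products together are at most $r^{-3}\max(2+\frac{16}9,\ \frac43+\frac83)=4r^{-3}$ in absolute value.

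Put $y=rL\ge2(\gamma+\log2)>2.54$. Then
$$r^3\det T\ge y^3-\tfrac{14}3y-4>0 .$$

**Case $r\le2$.** Write $f(\pm w_j)=L\pm x_j+y_j$, where $x_j$ and $y_j$ are the odd and even parts of $\operatorname{Re}F$ at $w_j$. The terms in $L^3$ and $L^2$ cancel in (8), leaving $\det T=LX+Y$ with
$$X=\Big(\sum x_j\Big)^2+\Big(\sum y_j\Big)^2-2\sum y_j^2,\qquad Y=2y_0y_1y_2+2\sum_jx_{j+1}x_{j+2}\,y_j .$$

Let $F_l$ be the part of the series $F(w)$ with exponents congruent to $l$ modulo $6$. Put
$$U=F_1+\bar F_5,\qquad W=F_2+\bar F_4,\qquad U_0=\operatorname{Re}F_3,\qquad W_0=\operatorname{Re}F_6 .$$
Then $x_j=U_0+\operatorname{Re}(\omega^jU)$ and $y_j=W_0+\operatorname{Re}(\omega^{2j}W)$. Summing over $j$ gives
$$X=9U_0^2+3W_0^2-3|W|^2$$
and
$$\begin{aligned}\tfrac32X+Y={}&-\tfrac92|W|^2+\tfrac{27}2U_0^2+\tfrac32\operatorname{Re}(U^2\bar W)-3U_0\operatorname{Re}(UW)+\tfrac12\operatorname{Re}W^3\\&+W_0\big(\tfrac92W_0+6U_0^2+2W_0^2-\tfrac32|U|^2-\tfrac32|W|^2\big).\end{aligned}\tag{9}$$

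Set $t=r^2/24\le1/6$. The series give
$$U=w(1+\eta_1),\quad W=\frac{w^2}4(1+te^{-6i\theta}+\eta_2),\quad U_0=\frac{r^3}{18}(\cos3\theta+\eta_3),\quad |W_0|\le0.004\,r^2,$$
where
$$|\eta_1|\le\tfrac{16}{600}+\tfrac{64}{35280}+\dots<0.03,\qquad|\eta_2|<0.001,\qquad|\eta_3|<0.001 .$$
In particular,
$$X/r^4\le\tfrac19(1.001)^2+3(0.004)^2-\tfrac3{16}(0.83)^2<0 .$$
Since $L\le\gamma+\log2<\frac32$, it follows that $\det T\ge\frac32X+Y$.

Divide (9) by $r^4$, and first set $\eta_1,\eta_2,\eta_3,W_0$ equal to zero. With $C=\cos6\theta$, the result is
$$\begin{aligned}&-\tfrac9{32}(1+2tC+t^2)+\tfrac t2(1+C)+\tfrac38(1+tC)-\tfrac t2(1+t)(1+C)+\tfrac{3t}{16}(C+3t+3t^2C+t^3\cos12\theta)\\&\qquad=\tfrac3{32}-\big(\tfrac7{32}+\tfrac C2\big)t^2+\tfrac9{16}Ct^3+\tfrac3{16}t^4\cos12\theta\ >\ 0.07 .\end{aligned}$$

Now restore the omitted quantities, using $|1+te^{-6i\theta}|\le\frac76$ and $\frac76+|\eta_2|<1.17$. The six terms of (9), divided by $r^4$, change by at most the following amounts.

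| Term | Bound on the change |
|---|---|
| 1 | $\frac9{32}\cdot2.34\cdot0.001<0.001$ |
| 2 | $\frac16(1.001^2-1)<0.001$ |
| 3 | $\frac38(1.03^2\cdot1.17-\frac76)<0.028$ |
| 4 | $\frac16(1.001\cdot1.03\cdot1.17-\frac76)<0.007$ |
| 5 | $\frac1{32}(1.17^3-(\frac76)^3)<0.001$ |
| 6 | $0.004\cdot2.5=0.01$ |

The total is less than $0.05$. Hence $\det T>0.02\,r^4$. ∎

By Lemma 3, (6) and compactness,
$$\sup_{|\xi|\ge\xi_0}\|\hat T(\xi)^{-1}\|<\infty\qquad\text{for every }\xi_0>0 .\tag{10}$$

For small $\xi$ we use the basis $u_0=\frac13\mathbf 1$, $u_\pm=\frac13(\omega^{\mp l})_{l=0,1,2}$. Paired with the values $h(Z+\delta\omega^l)$ of a smooth function $h$, these vectors give, respectively,
$$h(Z)+O(\delta),\qquad\delta\,\partial h(Z)+O(\delta^2),\qquad\delta\,\bar\partial h(Z)+O(\delta^2).\tag{11}$$
Since $F(p)=p+p^2/4+O(p^3)$, formula (7) yields
$$u_0^TTu_0=L+O(|\xi|),\qquad u_+^TTu_+=\overline{u_-^TTu_-}=-\xi^2/4+O(|\xi|^3),\qquad u_\pm^TTu_\mp=O(|\xi|^3).$$
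The entries pairing $u_0$ with $u_\pm$ are $O(|\xi|)$.

Let $S(\xi)$ be the matrix with columns $|L|^{-1/2}u_0$, $2u_+/\xi$, $2u_-/\bar\xi$. Then $S^TTS\to-I$ as $\xi\to0$. Fix $\xi_0\in(0,\frac14]$ such that
$$\|S(\xi)^TT(\xi)S(\xi)+I\|\le\tfrac12\qquad(0<|\xi|\le\xi_0).\tag{12}$$

## 4. Lemniscates as determinants

Let $\mathcal P_m\cong\mathbb C^{2m+1}$ be the space of pairs $(P,Q)$ of monic polynomials of degrees $m+1$ and $m$. For $\varepsilon>0$ put
$$d(\zeta)=|P(\zeta^2)|^2-\varepsilon^2|Q(\zeta^2)|^2.\tag{13}$$

The next lemma is a form of Hilbert's lemniscate theorem. For arbitrary systems of curves and rational lemniscates, see Bishop, Eremenko and Lazebnik [2]. We give a potential-theoretic proof of the smooth version that we need.

**Lemma 4.** *Let $\mathcal U$ be an open neighbourhood of a curve system $\Gamma=-\Gamma$. There are $m\ge1$, $\varepsilon>0$ and a nonempty open set of pairs $(P,Q)\in\mathcal P_m$ for which $d(0)\ne0$, zero is a regular value of $d$, and $\{d=0\}\in\mathcal U$.*

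*Proof.* The system $\Gamma$ is the full preimage of a curve system $\Gamma^*$ under the covering $x=\zeta^2$ of $\mathbb C\setminus\{0\}$. So it suffices to approximate $\Gamma^*$. By truncating the Fourier series of parametrizations, we may assume that $\Gamma^*$ is analytic.

Give signs to the components of $\mathbb C\setminus\Gamma^*$, with $+$ on the unbounded component and a change of sign across each curve. Each curve has a parametrization $\chi$ by the unit circle that extends univalently to a neighbourhood of $\{e^{-\tau}\le|w|\le e^\tau\}$. For small $\tau$, the images of these annuli are disjoint and omit $0$.

Define $h=\pm\log|\chi^{-1}|$ on each image annulus and $h=\pm\tau$ elsewhere, in such a way that $h$ has the assigned sign on each component. Then $h$ is continuous and
$$\Delta h=2\pi(\nu_--\nu_+),$$
where $\nu_\pm$ are positive measures on the boundary curves $C_\pm$ of the annuli on which $h=\pm\tau$. Since $h=\tau$ near infinity, the two measures have the same mass $\sigma>0$. By Liouville's theorem,
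$$h(x)=\tau+\int\log|x-x'|\,d(\nu_--\nu_+)(x').$$

Choose $(P_m,Q_m)\in\mathcal P_m$ with the zeros of $P_m$ on $C_-$ and those of $Q_m$ on $C_+$, so that $\sigma/m$ times the counting measures of the zeros converge weakly to $\nu_-$ and $\nu_+$. Then
$$h_m=\tau+\frac\sigma m\log\Big|\frac{P_m}{Q_m}\Big|$$
converges to $h$ in $C^\infty$ on $\{|h|\le\tau/2\}$, where $\nabla h\neq0$.

Let $m$ be large. On $\{h\ge\tau/2\}$ the function $h_m$ is superharmonic, positive on the boundary, and tends to $+\infty$ at infinity. So it is positive there. On the compact set $\{h\le-\tau/2\}$ it is subharmonic and negative on the boundary, so it is negative. By (S), the whole zero set of $h_m$ is regular and tends to $\Gamma^*$.

This gives one admissible pair, with $\varepsilon=e^{-m\tau/\sigma}$. Nearby pairs are also admissible, by (S) and because $\deg P>\deg Q$ keeps the zeros of $d$ in a fixed disc. ∎

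Take distinct points $Z_0=0,Z_1,\dots,Z_m$ and numbers $g_0,\dots,g_m\in\mathbb C$. Define the matrix $M(\zeta)$ of size $m+1$ by
$$M_{jj}=\zeta^2-g_j,\qquad M_{ij}=\frac{2\zeta}{Z_i-Z_j}-\frac2{(Z_i-Z_j)^2}\quad(i\ne j).\tag{14}$$
Let $M'$ be $M$ with row and column $0$ deleted. Since $M(-\zeta)=M(\zeta)^T$,
$$\det M=P(\zeta^2),\qquad\det M'=Q(\zeta^2)\qquad\text{for some }(P,Q)\in\mathcal P_m.\tag{15}$$

**Lemma 5.** *The pairs obtained in (15) are dense in $\mathcal P_m$.*

*Proof.* The map $(g,Z)\mapsto(P,Q)$ is regular on a Zariski open subset of $\mathbb C^{2m+1}$. By Chevalley's theorem its image is constructible. A constructible set with nonempty Euclidean interior contains a nonempty Zariski open set, and is therefore dense. So it suffices to find one point where the Jacobian is nonzero.

Take $g_1,\dots,g_m$ distinct and nonzero. Put $Z_j=1/(ty_j)$ for $j\geq1$, with $y_1,\dots,y_m$ distinct and nonzero. The off-diagonal entries of $M$ are polynomials in $t$ that vanish at $t=0$, and
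$$M_{0j}=-2t\zeta y_j+O(t^2),\qquad M_{j0}=2t\zeta y_j+O(t^2).$$
With $x=\zeta^2$ and $1\le i,j\le m$, it follows that
$$Q=\prod_j(x-g_j)+O(t),\qquad P=(x-g_0)Q+4t^2x\sum_jy_j^2\prod_{i\ne j}(x-g_i)+O(t^3).$$
Hence, for small $t$,
$$\frac PQ=x-q_0+\sum_{j=1}^m\frac{r_j}{x-q_j},$$
where $q_j=g_j+O(t)$ for $0\le j\le m$, and $t^{-2}r_j=4g_jy_j^2+O(t)$.

The functions $q_j$ and $t^{-2}r_j$ are holomorphic in $(g,y,t)$, including at $t=0$. At $t=0$ their Jacobian with respect to $(g,y)$ is $\prod_{j\ge1}8g_jy_j\ne0$. It therefore stays nonzero for small $t\ne0$. Since $(q,r)$ are local coordinates on $\mathcal P_m$, the lemma follows. ∎

## 5. Proof of Theorem 1 for multipoint potentials

We may assume that $\mathcal U$ is open. By Lemmas 4 and 5, we can choose $Z_j$, $g_j$ and $\varepsilon$ so that
$$d=|\det M|^2-\varepsilon^2|\det M'|^2$$
has the properties listed in Lemma 4. Put $\varepsilon_0=\varepsilon$, and $\varepsilon_j=0$ for $j\ge1$.

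For small $\delta>0$, let $V_\delta$ be the potential with the $3(m+1)$ points and lengths
$$z_{jl}=Z_j+\delta\omega^l,\qquad\ell_{jl}=\sqrt3\,\delta\,e^{\delta^2t_{jl}},\qquad t_{jl}=\tfrac32\operatorname{Re}(g_j\omega^{-l})-\tfrac34\varepsilon_j,\tag{16}$$
where $0\le j\le m$ and $l=0,1,2$.

At $E=0$ its matrix $A$ consists of $3\times3$ blocks. The diagonal blocks are $T(\delta\zeta)+\delta^2t_j$, where $t_j=\operatorname{diag}(t_{j0},t_{j1},t_{j2})$. The numbers $t_{jl}$ are chosen so that
$$4u_+^Tt_ju_+=g_j,\qquad4u_+^Tt_ju_-=-\varepsilon_j.\tag{17}$$

**Proposition 6.** *For small $\delta$, the potential $V_\delta$ is nondegenerate at $E=0$. Moreover, $\mathcal E_0(V_\delta)\to\{d=0\}$ as $\delta\to0$.*

*Proof.* **Step 1: $|\zeta|\ge\xi_0/\delta$.** The diagonal blocks of $\hat A$ are $\hat T(\delta\zeta)+O(\delta^2)$. By Lemma 1(b), the other blocks are $O(1/|\zeta|)=O(\delta)$. By (10), $A$ is invertible for small $\delta$.

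**Step 2: $R\le|\zeta|\le\xi_0/\delta$.** Put $\xi=\delta\zeta$. Replace each block $A^{ij}$ by
$$e^{-\operatorname{Re}\zeta(Z_i-Z_j)}\,S(\xi)^TA^{ij}S(\xi).$$
This does not affect invertibility. Since $\|S(\xi)\|\le C/|\xi|$, the diagonal blocks become $S^TTS+O(|\zeta|^{-2})$.

For $i\ne j$, the entries of $A^{ij}$ are $f(p+\xi(\omega^l-\omega^{l'}))$, where $p=\zeta(Z_i-Z_j)$. The function $f$ is harmonic away from $0$. So Lemma 1(b) implies that, for large $|p|$, $f$ and its derivatives of order at most two are $O(e^{\operatorname{Re}p}/|p|)$ on the unit disc about $p$.

The vectors $u_\pm$ annihilate constants. Each factor $1/|\xi|$ in $S$ is therefore compensated by a finite difference of step $O(|\xi|)$. The factor $|L|^{-1/2}$ is bounded. Thus the new off-diagonal blocks are $O(1/|\zeta|)$, uniformly in $\delta$.

By (12), $A$ is invertible in this range once $R$ is large, with $R$ independent of $\delta$. We also take $R$ so large that $\{d=0\}\subset\{|\zeta|<R\}$.

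**Step 3: $0<|\zeta|\le R$.** By Lemma 1(a),
$$A=(\gamma+\log|\zeta|)\mathbf 1\mathbf 1^T+B(\zeta),$$
where $B$ is smooth on all of $\mathbb C$. Put $\Lambda=\log(1/\delta)$. Let $S_\delta$ be the block diagonal matrix whose blocks have columns $\Lambda^{-1/2}u_0$, $2u_+/\delta$, $2u_-/\delta$. We compute the limit of $S_\delta^TBS_\delta$ using (11).

In the $j$th diagonal block, the term $\log(\sqrt3\delta)\mathbf 1\mathbf 1^T$ contributes only to the $(0,0)$ entry, and that entry tends to $-1$. By (7) and (17), the $(+,+)$ entry tends to $-\zeta^2+g_j$, and the $(+,-)$ entry tends to $-\varepsilon_j$.

The off-diagonal blocks of $B$ are values of $H(z-z')$, where
$$H(z)=\log|z|+\operatorname{Re}F(\zeta z),\qquad\partial_zH=\frac{e^{\zeta z}}{2z}.$$
Their $(0,0)$ entries are $O(1/\Lambda)$. Their $(+,-)$ entries tend to $0$, because $H$ is harmonic. Their $(+,+)$ entries tend to
$$-4\,\partial_z^2H(Z_i-Z_j)=-e^{\zeta(Z_i-Z_j)}M_{ij}.$$

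In every block, the entries of types $(0,\pm)$ and $(\pm,0)$ are $O(\Lambda^{-1/2})$. The remaining entries are obtained by complex conjugation. All these limits hold in $C^\infty(\{|\zeta|\le R\})$, since the difference quotients are taken of functions that are jointly smooth in $(z,z',\zeta)$.

Grouping the indices by type $0,+,-$, we obtain
$$-S_\delta^TAS_\delta=\begin{pmatrix}I-\dfrac{\gamma+\log|\zeta|}\Lambda\mathbf 1\mathbf 1^T&0\\0&\mathcal M(\zeta)\end{pmatrix}+o(1),\qquad\mathcal M=\begin{pmatrix}N&\varepsilon\Pi\\\varepsilon\Pi&\bar N\end{pmatrix}.\tag{18}$$
Here $N_{ij}=e^{\zeta(Z_i-Z_j)}M_{ij}$ and $\Pi=\operatorname{diag}(1,0,\dots,0)$. The error tends to zero in $C^\infty(\{|\zeta|\le R\})$.

The matrices $N$ and $M$ have the same principal minors. Where $N$ is invertible,
$$\det\mathcal M=|\det N|^2\big(1-\varepsilon^2|(N^{-1})_{00}|^2\big)=d .$$
By continuity, $\det\mathcal M=d$ everywhere.

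Choose $r\in(0,e^{-\gamma})$ such that $d\ne0$ on $\{|\zeta|\le r\}$. For $0<|\zeta|\le r$, the upper left block in (18) is symmetric and $\ge I$, and $\mathcal M^{-1}$ is bounded. So for each small $\delta$, the inverse $A^{-1}$ exists and is bounded on this punctured disc.

On $\{r\le|\zeta|\le R\}$, (18) shows that $C_\delta\det A\to d$ in $C^\infty$, where $C_\delta=\pm(\det S_\delta)^2$ is a nonzero real constant. Now apply (S). ∎

Fix $\delta$ so that $V=V_\delta$ is nondegenerate at $0$ and $\mathcal E_0(V)\in\mathcal U$. We now vary the energy, taking $|E|\le1$.

By (6), there are no singular points with $|\zeta|\ge R'$, for some $R'$ independent of $E$.

By Lemma 1(a), $f_s(p)-f(p)=O(|p|)$ for bounded $p$, uniformly in $|s|\le1$. Hence
$$\|A(\zeta,E)-A(\zeta,0)\|\le C|\zeta|\qquad(\zeta\in D_E,\ |\zeta|\le1).$$
Since $A(\zeta,0)^{-1}$ is bounded near $0$, there are no singular points with $|\zeta|\le r'$, for some $r'>0$ independent of $E$. For small $E$ this region contains the boundary circle of $D_E$.

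On $\{r'\le|\zeta|\le R'\}$ we have $A(\cdot,E)\to A(\cdot,0)$ in $C^\infty$ as $E\to0$. By (S), for all small $|E|$ the potential $V$ is nondegenerate at $E$ and $\mathcal E_E(V)\in\mathcal U$. By Lemma 2, this set is simple. This proves the first assertion of Theorem 1. ∎

## 6. Smooth potentials

**Proof of Theorem 2.** Put $h_j(y)=\Lambda_j^{-1}\psi(z_j+\rho y)$. For $v=v_\rho$, equation (1) becomes
$$\psi(z)=e_\zeta(z)-\sum_j\int\mathcal G(z-z_j-\rho y,\zeta)\,h_j(y)\varphi(y)\,dy.\tag{19}$$
It is equivalent to the equation $\mathcal Th=(e_\zeta(z_i+\rho y))_i$ in $\mathcal H=L^2(\varphi\,dy)^n$, where
$$(\mathcal Th)_i(y)=\Lambda_ih_i(y)+\sum_j\int\mathcal G\big(z_i-z_j+\rho(y-y'),\zeta\big)h_j(y')\varphi(y')\,dy' .$$
The scattering data are
$$a=-\frac1{2\pi}\sum_j\int e_\zeta(-z_j-\rho y)\,h_j\varphi\,dy,\qquad b=-\frac1{2\pi}\sum_j\int\overline{e_\zeta(-z_j-\rho y)}\,h_j\varphi\,dy.\tag{20}$$
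In this section $\Lambda=\log(1/\rho)$, so that $\Lambda_j=\Lambda+O(1)$.

*Large $\zeta$.* Take $|\zeta|$ so large that $|s|\le1/10$. Conjugate $\mathcal T$ by multiplication by $|e_\zeta(z_i+\rho y)|$. This replaces $f_s(p)$ in the kernels by $\hat f_s(p)=e^{-(1-s)\operatorname{Re}p}f_s(p)$. The off-diagonal blocks are then $O(1/|\zeta|)$, by Lemma 1(b).

By Lemma 1(a) and (b), $\hat f_s(p)=\min(\log|p|,0)+O(1)$ for all $p\neq0$. Therefore
$$\hat f_s(\zeta\rho(y-y'))=\min(\log|\zeta\rho|,0)+O\big(1+\big|\log|y-y'|\big|\big).$$
The error kernel has bounded Hilbert–Schmidt norm. So the $i$th diagonal block is
$$\Lambda_i+\min(\log|\zeta\rho|,0)\,\Pi_0+O(1),$$
where $\Pi_0$ is the orthogonal projection onto constants. The first two terms form a self-adjoint operator bounded below by $\min(\Lambda,\log|\zeta|)-C$. Hence there is $R$, independent of $\rho$, such that $\mathcal T$ is invertible for $|\zeta|\ge R$ and all small $\rho$.

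*Bounded $\zeta$.* Split $\mathcal H=\mathbb C^n\oplus\mathcal H'$ into constants and functions of mean zero. By Lemma 1(a), the diagonal kernels are
$$\gamma+\log|\zeta|+\log\rho+\log|y-y'|+O(\rho),$$
and the off-diagonal kernels are $A_{ij}+O(\rho)$. A constant kernel contributes only to the block acting from $\mathbb C^n$ to $\mathbb C^n$. The choice of $\Lambda_j$ in (3) therefore gives
$$\mathcal T=\begin{pmatrix}A+O(\rho)&O(1)\\O(1)&\Lambda I+O(1)\end{pmatrix}.$$

These estimates hold, with all $\zeta$-derivatives, on bounded subsets of $D_E$. For $E=0$ the remainders extend smoothly to $\zeta=0$. Indeed, $\log|\zeta|$ then occurs only as a constant kernel, and this kernel is included exactly in $A$.

For small $\rho$ the lower right block is invertible. So $\mathcal T$ is invertible exactly when its Schur complement $A_\rho$ is. The matrix $A_\rho$ is real, and
$$A_\rho=A+O(1/\Lambda)\tag{21}$$
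in the same sense as above.

The block inversion formula shows that $(\det A_\rho)\mathcal T^{-1}$ is smooth in $\zeta$. On compact subsets of $D_E$ it equals $(\operatorname{adj}A)\oplus0+O(1/\Lambda)$. Substituting in (19) and (20) gives
$$(\det A_\rho)\,(\psi,a,b)_{v_\rho}=(\det A)\,(\psi,a,b)_V+O(1/\Lambda),\tag{22}$$
locally uniformly for $\zeta\in D_E$ and $z\notin\{z_j\}$. Together with (21), this proves part 1.

Now let $V$ be nondegenerate at $E$. We have seen that $v_\rho$ has no singular points with $|\zeta|\ge R$. If $E=0$, then (21) and the bound on $A^{-1}$ also exclude a fixed punctured disc about $0$. On the remaining compact annulus, (S) applies to $\det A_\rho\to\det A$. By Lemma 2, (22) and compactness, the poles of $\psi,a,b$ along the resulting curves are of exactly first order. This proves part 2. ∎

**End of the proof of Theorem 1.** Apply Theorem 2(2) to the potential $V$ constructed in §5. For small $\rho$ we have $v_\rho\le0$. ∎

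**Proof of the Corollary.** Let $v^t(z)=t^2v(tz)$. For a multipoint potential, the corresponding operation divides all $z_j$ and $\ell_j$ by $t$. In both cases Lemma 1 gives
$$\mathcal E_E(v^t)=t\,\mathcal E_{E/t^2}(v),$$
and simplicity is preserved. Apply Theorem 1 at the energy $E/t^2$. Conversely, every singular set is centrally symmetric. ∎

## 7. Proof of Theorem 3

### Part 1

Let $E=-\kappa^2$ with $\kappa>0$. On the boundary circle $|\zeta|=\kappa/2$ we have $e_\zeta>0$ and $\mathcal G=-K_0(\kappa|z|)$, where $K_0$ is the Macdonald function. So on this circle $A$ is the constant symmetric matrix $K=K(\kappa)$ with entries
$$K_{jj}=\gamma+\log(\kappa\ell_j/2),\qquad K_{ij}=-K_0(\kappa|z_i-z_j|)<0\quad(i\neq j).$$

We use the following standard facts [1, Ch. II.4]. There is at least one negative eigenvalue, and $-\kappa^2$ is an eigenvalue exactly when $\det K(\kappa)=0$. The matrix $K(\kappa)$ is strictly increasing in $\kappa$, and it is positive definite for large $\kappa$. Thus $E<E_1$ if and only if $K$ is positive definite.

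*Suppose that $K$ is positive definite.* For $t\ge0$ put $d_t=\det(A+tI)$. By (6), $d_t\to+\infty$ as $\zeta\to\infty$, uniformly in $t\ge0$. So $m(t)=\min_{D_E}d_t$ is continuous, and it is positive for large $t$.

If $m(t)>0$, then (5), the reality of $A$ and the holomorphy of $e_\pm$ give
$$\partial_{\bar\zeta}\partial_\zeta\log d_t=-\frac{|\bar e_-^{\,T}(A+tI)^{-1}e_+|^2}{4|\zeta|^2}\le0 .$$
By the minimum principle, $m(t)=\det(K+tI)\ge\det K$. So $m$ takes no value in the interval $(0,\det K)$. By continuity $m(0)>0$, that is, $\mathcal E_E(V)=\emptyset$.

*Suppose that $\mathcal E_E(V)=\emptyset$.* We adapt the generalized-analytic-function argument of [5]. Differentiating $Ac=e_+$ and using (5) and Lemma 1(d), we get
$$\partial_{\bar\zeta}c=\frac{\pi b}{\bar\zeta}\,\bar c,\qquad\partial_{\bar\zeta}\psi=\frac{\pi b}{\bar\zeta}\,\bar\psi .$$

Fix $z\notin\{z_j\}$ and put $\mu(\zeta)=\psi(z,\zeta)/e_\zeta(z)$. This function satisfies $|\partial_{\bar\zeta}\mu|\le C|\mu|$ locally. It is real on the boundary circle. By (6) and Lemma 1(b), it tends to $1$ at infinity.

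Extend $\mu$ to $\mathbb C\setminus\{0\}$ by $\mu(\kappa^2/(4\bar\zeta))=\overline{\mu(\zeta)}$. The extension is locally Lipschitz and satisfies the same local inequality. By the similarity principle [14], it is locally the product of a holomorphic function and a continuous nonvanishing function. Its zeros are therefore isolated and have positive index. Since $\mu\to1$ at $0$ and at $\infty$, the sum of the indices is zero. So $\mu$ has no zeros.

Now fix $\zeta$ on the boundary circle. The real function $\psi(\cdot,\zeta)$ does not vanish on the connected set $\mathbb C\setminus\{z_j\}$. It is positive far out in the direction in which $e_\zeta$ grows. Hence $\psi>0$, and its behaviour at $z_j$ gives $c_j\ge0$.

By the Perron–Frobenius theorem, the lowest eigenvalue $\nu$ of $K$ has an eigenvector $u$ with positive entries. Then $\nu\,u^Tc=u^Te_+>0$. Since $u^Tc\geq0$, we conclude that $\nu>0$. ∎

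### Part 2

The assertion about the triangle is Lemma 3, up to a similarity of the plane.

For the smooth example, take $v_\rho$ as in (3), with the points $1,\omega,\omega^2$ and a common length $\ell\in[1,2]$. The estimates of §6 are uniform in $\ell$. Since $\varphi$ is radial, the Schur complement at $E=0$ satisfies
$$A_\rho(-\zeta)=A_\rho(\zeta)^T,\qquad A_\rho(\omega\zeta)_{ij}=A_\rho(\zeta)_{i+1,j+1}.\tag{23}$$

The difference $B_\rho=A_\rho-T$ is smooth at $\zeta=0$ and also satisfies (23). So $B_\rho(0)$ is a real symmetric circulant matrix, and hence has the form $xI+y\mathbf 1\mathbf 1^T$. The number $x$ is continuous in $\ell$. By (21), it tends to $\log(\ell/\sqrt3)$ as $\rho\to0$, uniformly in $\ell$.

By the intermediate value theorem, we can choose $\ell=\ell(\rho)\to\sqrt3$ such that $x=0$. With this choice, $B_\rho\to0$ in $C^\infty$ on bounded sets, and $B_\rho(0)$ annihilates $u_\pm$ on both sides.

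By (23), the functions $u_\pm^TB_\rho u_\pm$ are even in $\zeta$, and the functions $u_\pm^TB_\rho u_\mp$ are invariant under $\zeta\mapsto\omega\zeta$. So none of them has a linear Taylor term at $0$, and all of them are $o(1)|\zeta|^2$ as $\rho\to0$. The entries pairing $u_0$ with $u_\pm$ are $o(1)|\zeta|$. Therefore
$$S(\zeta)^TB_\rho(\zeta)S(\zeta)\to0\qquad\text{uniformly on }0<|\zeta|\le\xi_0 .$$

By (12), $A_\rho$ is invertible on this punctured disc for small $\rho$. It is invertible on $\{\xi_0\le|\zeta|\le R\}$ by Lemma 3 and the convergence $B_\rho\to0$. The region $|\zeta|\ge R$ was treated in §6. Thus $\mathcal E_0(v_\rho)=\emptyset$.

Finally, $v_\rho\le0$ and $v_\rho\not\equiv0$. In two dimensions this implies that $-\Delta+v_\rho$ has a negative eigenvalue [12]. ∎
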